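\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ran}{\mathrm{Ran}\,}

\begin{document}

\title{Complete flat-band extension, entanglement and topological properties in generalized Creutz ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all multiple flat-band extensions of the Creutz ladder. For any number of legs and any hopping range $R$, the ladders with finitely many single-particle energies are in one-to-one correspondence with triangular arrays of unconstrained numbers. Periodicity is not required. We then allow dispersive bands, and show that every translation-invariant ladder with a flat band arises in exactly one way from a smaller ladder and a solution of a linear recursion. The same construction gives all one-dimensional band insulators with finite Schmidt rank. When $m$ of $\nu$ bands are filled in a translation-invariant insulator, a cut has either infinitely many entanglement modes or at most $Rm(\nu-m)$. This bound is optimal, and so is the resulting entropy bound $Rm(\nu-m)\log2$. Finally, we find the largest possible number of edge modes and the largest possible size of the compact localized states.
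\end{abstract}

\maketitle

\section{Introduction}
Flat bands are a standard setting for physics without kinetic energy. They support ferromagnetism \cite{Tasaki} and Aharonov-Bohm (AB) caging \cite{Vidal}, and they have been realized in photonic, atomic and circuit platforms \cite{Review}. The Creutz ladder \cite{Creutz} is the simplest model in which all bands are flat and the topology is non-trivial. Kuno \cite{Kuno} modulated the energies of its compact localized states (CLSs) and obtained ladders with $2p$ flat bands. He found a transition at which the entanglement entropy (EE) per cut drops from $\log2$ to zero. In this family the CLSs are always those of the original ladder.

More general constructions are known. Danieli {\it et al.} showed that every periodic chain with all bands flat can be detangled by finitely many local unitaries \cite{Danieli}. Running this procedure backwards generates all such chains, but the hopping range generally grows with each step. Sathe {\it et al.} obtained orthonormal CLSs for every strictly local projector in one dimension, periodic or not \cite{Sathe}. For a flat band among dispersive ones, large families of models can be built from a chosen CLS \cite{Flach,Hwang,Graf}. The systematic generator at fixed range is that of Maimaiti {\it et al.} \cite{Maimaiti}. It involves nonlinear constraints, which were solved numerically for CLSs of three cells, and it leaves multiple flat bands as an open question. On the entanglement side, the chains with exact matrix product ground states have been classified in class BDI and its two-band analogue \cite{Jones,JV}.

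In this paper we solve the flat-band extension problem at fixed hopping range, for any number of flat and dispersive bands. Each ladder is produced exactly once, from data that obey no nonlinear constraint. We use the solution to derive optimal bounds on entanglement, edge modes and localization.

Several tools are borrowed. Our triangular data are an infinite analogue of the bidiagonal coordinates of finite Jacobi matrices \cite{LST}. For translation-invariant ladders with distinct flat energies, Result~\ref{r1} is a Hermitian form of the known paving of an affine Springer fiber by affine spaces \cite{GKM}. The closed formula in Sec.~III\,B is a dressing transformation \cite{ZS,BGR}; related Darboux transformations have been applied to flat bands of continuum Dirac operators \cite{JZ}. The ladders that approach our entropy bound are made of rainbow chains \cite{Rainbow}.

Section II defines the model, and Sec.~III gives the two constructions. Sections IV--VII treat phase transitions, entanglement, topological properties and localization, and Sec.~VIII concludes. The longer proofs are in Appendices A--D.

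\section{Ladder model}
The flat-band Creutz ladder has orthonormal CLSs $W_{\pm,j}$ on the rungs $j$ and $j+1$. The extension of Ref.~\cite{Kuno} is
\begin{equation}
H_{\rm K}=\sum_{j,s=\pm}(2st_0+V_j)W^\dagger_{s,j}W_{s,j},
\label{HK}
\end{equation}
where $V_j$ has period $p$. A rotation on each rung turns it into disconnected dimers.

We consider a general ladder with $q$ legs. Its single-particle Hamiltonian $H$ is a Hermitian operator on $\bigoplus_{j\in\mathbb Z}\cH_j$, with $\cH_j\cong\mathbb C^q$. It has {\it range} $R\ge1$ if $H_{ij}=0$ for $|i-j|>R$. Two ladders are {\it gauge equivalent} if they differ by a unitary on each rung. A ladder is {\it all-flat} if its spectrum lies in a finite set $E_1<\dots<E_n$. In that case we put
\begin{equation}
b=(n-1)R .
\end{equation}
A ladder of period $p$ has $\nu=pq$ bands. For $p=1$ we write $H(z)=\sum_{|r|\le R}H_rz^r$, where $H_r=H_{j+r,j}$ and $|z|=1$.

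One example will be used to show that our bounds are optimal. Let $J$ be a real tridiagonal $\nu\times\nu$ matrix with nonzero off-diagonal entries. For each $l\in\mathbb Z$, take a copy of $J$ and put its site $a$ on the rung $lp+Ra$. If $\gcd(R,p)=1$, every rung receives $q$ sites. We call the resulting all-flat ladder a {\it slanted ladder}.

\section{Extension of flat bands}
\subsection{All bands flat}
The idea is to start from the CLSs and to construct the rungs from them. The recipe has three steps.

{\it Step 1.} Choose orthogonal spaces $\cK_{j,\alpha}$, for $j\in\mathbb Z$ and $1\le\alpha\le n$, such that $\cK_j=\bigoplus_\alpha\cK_{j,\alpha}$ has dimension $q$. We call $j$ the position and $\alpha$ the level. Let $D$ equal $E_\alpha$ on $\cK_{j,\alpha}$. Choose {\it arbitrary} matrices
\begin{equation}
N_{i\beta,j\alpha}:\cK_{j,\alpha}\to\cK_{i,\beta},\quad \beta<\alpha,\quad 1\le j-i\le R,
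\label{N}
\end{equation}
and set all other blocks of $N$ to zero.

{\it Step 2.} Define $T$ by $T_{i\alpha,j\alpha}=\delta_{ij}$, by $T_{i\beta,j\alpha}=0$ for $\beta>\alpha$, and by
\begin{equation}
T_{i\beta,j\alpha}=\frac{1}{E_\beta-E_\alpha}\sum_{l,\gamma}T_{i\beta,l\gamma}N_{l\gamma,j\alpha}\quad(\beta<\alpha).
\label{T}
\end{equation}
This is a finite recursion in $\alpha-\beta$, and it is equivalent to $DT=T(D+N)$.

{\it Step 3.} Define the rungs by a finite Gram-Schmidt process,
\begin{equation}
\cH_j=T\Bigl(\bigoplus_{i=j}^{j+b}\cK_i\Bigr)\ominus T\Bigl(\bigoplus_{i=j+1}^{j+b}\cK_i\Bigr),
\label{rung}
\end{equation}
where $\ominus$ is the orthogonal complement. Let $H$ be the operator $D$ written in these rungs.

\begin{result}\label{r1}
The recipe gives a $q$-leg ladder of range $R$ with spectrum in $\{E_1,\dots,E_n\}$, and it gives every such ladder. Two choices of data give gauge equivalent ladders if and only if they differ by unitaries on the spaces $\cK_{j,\alpha}$. The same holds when ladders, data and unitaries are all required to have period $p$.
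\end{result}

The proof is in Appendix A. As an example, take $p=R=1$ and two levels with CLSs $u_j$ and $v_j$. There is one parameter, $Nv_j=gu_{j-1}$. With $\tau=g/(E_1-E_2)$, the rung $j$ is spanned by $v_j+\tau u_{j-1}$ and $u_j-\tau^*v_{j+1}$. The Creutz ladder is the case $|\tau|=1$. Likewise, the data of Eq.~(\ref{HK}) consist of disjoint pairs of CLSs, each with $|\tau|=1$.

For $p=1$ and $\nu$ distinct energies, $N$ consists of $R$ strictly triangular matrices $N^{(1)},\dots,N^{(R)}$. The gauge classes of these ladders are therefore in bijection with
\begin{equation}
\mathbb C^{R\nu(\nu-1)/2}\big/\,U(1)^\nu .
\end{equation}
At fixed energies this leaves $(\nu-1)(R\nu-1)$ real parameters.

For $\nu\ge3$, a generic such ladder cannot be split into disconnected pieces by any choice of rung bases. Indeed, the data of a direct sum are the direct sum of the data (Appendix A), whereas a generic $N^{(1)}$ connects all CLSs through the links $(j,1)$--$(j+1,3)$--$(j,2)$--$(j-1,1)$ and $(j,\alpha)$--$(j-1,1)$. The dimer structure of Eq.~(\ref{HK}) is thus exceptional.

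\subsection{Flat bands among dispersive bands}
We now take $p=1$ and drop the all-flat condition. Any periodic ladder has this form after its cell is enlarged. A {\it split ladder} is a range-$R$ Hamiltonian together with a factorization
\begin{equation}
\det[E-H(z)]=\chi(E,z)\,\chi'(E,z).
\label{split}
\end{equation}
Here $\chi$ and $\chi'$ are coprime and monic in $E$, have degrees $m$ and $\nu-m$, and have Laurent polynomials in $z$ as coefficients. A flat band of energy $E_0$ and multiplicity exactly $m$ gives $\chi=(E-E_0)^m$. It may cross the other bands.

The data are now a triple $(h,h',Y)$. The first two entries are arbitrary range-$R$ Hamiltonians with $m$ and $\nu-m$ bands whose characteristic polynomials are coprime. The third is an $m\times(\nu-m)$ matrix $Y(z)=\sum_{s\ge1}Y_sz^{-s}$, whose coefficients are square summable and obey the linear recursion
\begin{equation}
\sum_{r=-R}^{R}\bigl(h_rY_{s+r}-Y_{s+r}h'_r\bigr)=0\qquad(s>R).
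\label{rec}
\end{equation}
Let $F$ be the space of states supported on the rungs $j\ge0$. Choose a unitary $U(z)$ with $UF=TF$, and define
\begin{equation}
H=U^\dagger\begin{pmatrix}h&0\\0&h'\end{pmatrix}U,\qquad T=\begin{pmatrix}1&Y\\0&1\end{pmatrix}.
\label{glue}
\end{equation}
As in Step 3, $U$ is found by a finite Gram-Schmidt process.

\begin{result}\label{r2}
Equation (\ref{glue}) is a bijection from the triples, modulo $U(m)\times U(\nu-m)$, to the split ladders, modulo $U(\nu)$. Let $\lambda_a$ and $\lambda'_c$ be the bands of $h$ and $h'$. The dimension of the space of allowed $Y$ is the number of zeros in $|z|<1$ of the polynomial
\begin{equation}
\rho(z)=z^{Rm(\nu-m)}\prod_{a,c}\bigl[\lambda_a(z)-\lambda'_c(z)\bigr].
\end{equation}
It equals $Rm(\nu-m)$ if the two groups of bands do not meet.
\end{result}

The proof is in Appendix B. Several flat bands are obtained by taking $h$ from Result~\ref{r1}. For a single flat band we have $h=E_0$, and Eq.~(\ref{rec}) says that $Y$ is an evanescent wave of $h'$ at the energy $E_0$. Thus the other bands can be those of any ladder $h'$, and each evanescent wave gives one way to attach the flat band.

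Generically the answer has a closed form. Suppose that the zeros $a_1,\dots,a_\kappa$ of $\det[z^R(h'-E_0)]$ in $|z|<1$ are simple. Choose any left null vector $\ell_i$ of $z^R(h'-E_0)$ at $z=a_i$, with $\ell_i=0$ allowed. Put $v_i=(1,\ell_i)^\dagger$ and $G_{ij}=v_i^\dagger v_j/(1-a_ia_j^*)$. Then
\begin{align}
H(z)&=\Theta(z)^\dagger\,[E_0\oplus h'(z)]\,\Theta(z),\nonumber\\
\Theta(z)&=1-(1-z)\sum_{i,j}\frac{v_i\,(G^{-1})_{ij}\,v_j^\dagger}{(1-a_i^*z)(1-a_j)} .
\label{closed}
\end{align}
Although $\Theta$ has infinite range in general, $H$ has range $R$. Equation (\ref{closed}) gives all ladders with these $E_0$ and $h'$, whatever the size of the CLS.

\section{Phase transitions between flat-band ladders}
For $V_j=(-1)^j\Delta_0$, the second and third bands of Eq.~(\ref{HK}) cross at $\Delta_0=2t_0$. Result~\ref{r1} shows that this transition can be avoided without giving up flatness or nearest-rung hopping. More generally, {\it the all-flat ladders with given $q$, $p$, $R$ and given band energies, counted with multiplicity, form a path-connected set.}

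To see this, replace $N$ by $sN$ and lower $s$ from $1$ to $0$. The ladder changes continuously, keeps its spectrum and its range, and ends with decoupled rungs. Two decoupled ladders with the same bands differ by a gauge transformation and a permutation of the orbitals in one period. The gauge group is connected. The permutation is a product of exchanges between adjacent rungs, and each exchange is a continuous rotation of two orbitals, during which the range is at most one. This proves the claim.

On decoupled rungs, the energies can also be moved freely without changing their order. The two phases of Ref.~\cite{Kuno} are therefore joined by a path of two-leg, four-flat-band ladders on which no levels cross. A symmetry is needed to keep them distinct.

\section{Entanglement in the multiple flat-band system}
Let $H$ have period $p$ and range $R$. We fill its lowest $m$ bands and assume that they are separated from the others at every momentum. Let $P$ project on the filled bands, and let $\Pi_j$ project on the rungs $\ge j$. The entanglement modes of the cut before rung $j$ are the eigenvectors of $\Pi_jP\Pi_j$ with eigenvalue strictly between $0$ and $1$ \cite{Peschel}. If there are $d_j$ of them, the Schmidt rank is $2^{d_j}$ and the EE obeys $S_j\le d_j\log2$.

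\begin{result}\label{r3}
The sum $\sum_{j=1}^pd_j$ is finite if and only if the filled and empty bands factorize the characteristic polynomial as in Eq.~(\ref{split}). This holds whenever the filled bands are flat. If the sum is finite, then
\begin{equation}
\sum_{j=1}^p d_j\le Rm(\nu-m),\quad \sum_{j=1}^pS_j\le Rm(\nu-m)\log2 .
\label{bound}
\end{equation}
For $\gcd(R,p)=1$ and every $m$, all-flat ladders attain the first bound and come arbitrarily close to the second.
\end{result}

The proof is in Appendix C. The Creutz ladder saturates both bounds with $\nu=2$. For larger periods, Eq.~(\ref{HK}) never exceeds $\log2$ per cut. In contrast, the optimal mean EE per cut of a half-filled, two-leg, nearest-rung all-flat ladder is $p\log2$.

Result~\ref{r3} does not assume flat bands. Combined with Result~\ref{r2}, it lists all translation-invariant, finite-range band insulators with finite Schmidt rank. Each is specified by a Hamiltonian $h$, a Hamiltonian $h'$ lying above it at every momentum, and $Rm(\nu-m)$ free complex numbers. This extends the classification of Ref.~\cite{Jones} to number-conserving chains with any number of bands and no further symmetry.

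\section{Topological aspects of the flat bands}
Consider an all-flat ladder restricted to the rungs $\ge j$. Bulk eigenstates supported there remain eigenstates. We call their orthogonal complement the edge space and denote its dimension by $e_j$. It contains all in-gap states of the open ladder.

\begin{result}\label{r4}
The edge space is supported on the first $b$ rungs. For period $p$,
\begin{equation}
\sum_{j=1}^pe_j\le R\,\nu(\nu-1)/2 ,
\end{equation}
and slanted ladders attain equality.
\end{result}

The proof is in Appendix D. For the four-band model of Ref.~\cite{Kuno} the sum is $2$, while the optimum is $6$.

Flatness does not quantize the Zak phases. For $p=1$ and distinct energies, the Zak phase $\gamma_\alpha$ is $2\pi$ times the center of the CLS of band $\alpha$. In the two-level example, $\gamma_1=2\pi|\tau|^2/(1+|\tau|^2)$. More generally, take disconnected clusters with $\nu-r$ sites on one rung and $r$ sites on the next. The centers are then the diagonal entries of an arbitrary rank-$r$ projector. By the Schur-Horn theorem \cite{Horn}, all phases with $\sum_\alpha\gamma_\alpha\in2\pi\mathbb Z$ occur, for any prescribed energies.

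\section{Localization dynamics}
In an all-flat ladder, $e^{-iHt}$ is a polynomial of degree at most $n-1$ in $H$. A particle therefore never moves farther than $b$ rungs. The construction also locates the eigenstates.

\begin{result}\label{r5}
The states of $\cK_{j,\alpha}$ are supported on the rungs
\begin{equation}
j-(\alpha-1)R,\ \dots,\ j+(n-\alpha)R .
\label{supp}
\end{equation}
Every all-flat ladder thus has an orthonormal basis of CLSs that span at most $b+1$ rungs, and this basis has the period of the ladder. Suppose that $p=1$, that the $\nu$ energies are distinct, and that $N^{(R)}_{\alpha,\alpha+1}\ne0$ for all $\alpha$. Then no eigenstate spans fewer than $b+1$ rungs, and the AB cage has radius exactly $b$.
\end{result}

The proof is in Appendices A and D. For a projector of range $b$, Ref.~\cite{Sathe} gave states of size at most $3b$, periodic in a supercell of $2b$ cells. The case $n=2$ of Result~\ref{r5} gives the optimal length $b+1$ and needs no supercell.

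The last condition of Result~\ref{r5} is generic. For $R=1$, the CLSs of a generic $\nu$-band all-flat ladder therefore span $\nu$ cells, so the two-cell CLSs described in Ref.~\cite{Danieli} are generic only for $\nu=2$. In a two-leg ladder of period $p$ with $R=1$, slanted ladders show that the CLSs can span $2p$ rungs, compared with two rungs in Eq.~(\ref{HK}).

\section{Conclusion}
We have given a complete and non-redundant recipe for flat-band ladders of fixed hopping range. It covers all-flat ladders with or without periodicity, and periodic ladders in which flat and dispersive bands coexist. It also classifies the band insulators with finite Schmidt rank, and it leads to optimal bounds on the EE, the number of edge modes and the size of the CLSs.

The classification is up to rotations on the rungs. It does not decide which ladders can be realized with a prescribed sparse pattern of bonds, which would matter in an experiment. We have also not treated interactions or classified the symmetry-protected components. The explicit coordinates found here may be useful for these problems.

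\appendix
\section{Triangular data of an all-flat ladder}
We prove Result~\ref{r1} and Eq.~(\ref{supp}). Symbols such as $\cK_{\ge j}$ and $\cK_{<j}$ denote spaces of finite linear combinations, and a bar denotes closure. The operators $T$ and $N$ act on finite combinations and need not be bounded.

{\it From a ladder to its CLSs.} Let $P_\alpha$ be the spectral projectors of $H$. Let $V_\alpha=\Ran(P_1+\dots+P_\alpha)$ and $F_j=\Ran\Pi_j$. Define
\begin{equation}
G_{j,\alpha}=P_\alpha(F_j\cap V_\alpha).
\end{equation}
These spaces decrease with $j$ and satisfy
\begin{equation}
P_\alpha F_{j+(n-\alpha)R}\subset G_{j,\alpha}\subset F_{j-(\alpha-1)R}.
\label{sand}
\end{equation}
The second inclusion holds because, on $V_\alpha$, the projector $P_\alpha$ is a polynomial of degree $\alpha-1$ in $H$. For the first, note that $Q=\prod_{\beta>\alpha}(H-E_\beta)$ maps $F_{j+(n-\alpha)R}$ into $F_j\cap V_\alpha$, and that $P_\alpha Q$ is a nonzero multiple of $P_\alpha$.

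The space $G_{j,\alpha}$ is closed, since it contains the closed space $F_j\cap\Ran P_\alpha$ with finite codimension. By Eq.~(\ref{sand}), the intersection of the $G_{j,\alpha}$ over $j$ is zero and their union is dense in $\Ran P_\alpha$. Hence the spaces
\begin{equation}
\cK_{j,\alpha}=G_{j,\alpha}\ominus G_{j+1,\alpha}
\end{equation}
form an orthogonal decomposition of the Hilbert space into eigenstates, and $H=D$. A vector in $\cK_{j,\alpha}$ lies in $F_{j-(\alpha-1)R}$. It is orthogonal to $P_\alpha F_{j+1+(n-\alpha)R}$, and so to $F_{j+1+(n-\alpha)R}$. This proves Eq.~(\ref{supp}). It follows that the finite combinations of CLSs are exactly the finitely supported states.

{\it The operators $T$ and $N$.} We first note that
\begin{equation}
F_j\cap\overline{\cK_{<j}}=0 .
\label{trans}
\end{equation}
Indeed, let $y\neq0$ lie in this intersection, and let $\beta$ be its highest level. Then $P_\beta y$ lies both in $G_{j,\beta}$ and in $\overline{\cK_{<j}}$, which are orthogonal. This is a contradiction.

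Given $x\in\cK_{j,\alpha}$, choose $y\in F_j\cap V_\alpha$ with $P_\alpha y=x$. For $\beta=\alpha-1,\dots,1$ in turn, subtract from $y$ an element of $F_j\cap V_\beta$ that cancels its component in $G_{j,\beta}$. We obtain $y\in F_j$ with $y-x\in\overline{\cK_{<j}}\cap V_{\alpha-1}$. This $y$ has finite support by Eq.~(\ref{supp}), and it is unique by Eq.~(\ref{trans}). Define $Tx=y$.

The operator $T-1$ strictly lowers both position and level. Hence $(T-1)^n=0$, and $T^{-1}-1$ also strictly lowers both. Next, $T\cK_{\ge j}$ is the set of finitely supported vectors of $F_j$. One inclusion is clear. For the other, write such a vector as $Tx_++Tx_-$, with $x_+\in\cK_{\ge j}$ and $x_-\in\cK_{<j}$. Then $Tx_-=0$ by Eq.~(\ref{trans}). In particular, $\dim\cK_j=\dim F_j/F_{j+1}=q$.

Put $N=T^{-1}DT-D=T^{-1}[D,T-1]$. It strictly lowers position and level. The inclusion $HF_j\subset F_{j-R}$ gives $(D+N)\cK_{\ge j}\subset\cK_{\ge j-R}$. Thus $N$ has the form (\ref{N}), and $T$ obeys Eq.~(\ref{T}).

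{\it From data to a ladder.} Now let $N$ be arbitrary. By induction in Eq.~(\ref{T}), the block of $T$ from level $\alpha$ to level $\beta<\alpha$ lowers the position by at least $1$ and at most $(\alpha-\beta)R$. The same holds for $T^{-1}$. The spaces $L_j=T\cK_{\ge j}$ therefore satisfy
\begin{equation}
\cK_{\ge j+b}\subset L_j\subset\cK_{\ge j-b}.
\label{Lsand}
\end{equation}
Since $T^{\pm1}$ preserve $\cK_{\le j+b}$, we have the orthogonal sums
\begin{equation}
L_l=\cK_{>j+b}\oplus T\Bigl(\bigoplus_{i=l}^{j+b}\cK_i\Bigr),\qquad l=j,\ j+1 .
\label{Lsplit}
\end{equation}
Equation (\ref{rung}) thus reads $\cH_j=L_j\ominus L_{j+1}$, and this space has dimension $q$. By Eq.~(\ref{Lsand}), each finite vector is orthogonal to $L_l$ for large $l$. Hence $L_j=\bigoplus_{i\ge j}\cH_i$, and the rungs span the whole space. Finally,
\begin{equation}
DL_j=T(D+N)\cK_{\ge j}\subset L_{j-R}.
\end{equation}
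So $D$ has no matrix elements that lower the rung index by more than $R$. Since $D$ is Hermitian, it has range $R$.

{\it The two maps are inverse.} If we start from a ladder, Eq.~(\ref{T}) returns its $T$, hence its spaces $F_j$ and its rungs. Suppose instead that we start from data. The operators $T^{\pm1}$ preserve $V_\alpha$, and $P_\alpha T=P_\alpha$ on $V_\alpha$. With Eq.~(\ref{Lsplit}), this shows that $G_{j,\alpha}$ is the closure of $\bigoplus_{i\ge j}\cK_{i,\alpha}$. We therefore recover the $\cK_{j,\alpha}$. The uniqueness given by Eq.~(\ref{trans}) then returns $T$, and hence $N$.

Neither map involves a choice. Both therefore respect unitary equivalences, translations and direct sums, which proves the remaining statements.

\section{Attaching one group of bands to another}
We prove Result~\ref{r2} and Eq.~(\ref{closed}). Write states as $\psi(z)=\sum_j\psi_jz^j$. Then $F$ is the Hardy space, and we use the same symbol for any number of components. A function is {\it analytic} if it has no negative Fourier modes. A Hermitian $h(z)$ has range $R$ if and only if $z^RhF\subset F$. We use two standard facts.

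(a) {\it Beurling-Lax theorem} \cite{Helson}. Let $\mathcal N\subset L^2$ be the range of a projector-valued function of constant rank. Let $\mathcal S\subset\mathcal N$ be closed, with $z\mathcal S\subset\mathcal S$, $\bigcap_jz^j\mathcal S=0$, and $\bigcup_jz^j\mathcal S$ dense in $\mathcal N$. Then $\mathcal S=WF$, where $W(z)$ is an isometry onto the fiber of $\mathcal N$. Its columns are an orthonormal basis of $\mathcal S\ominus z\mathcal S$, and it is unique up to a constant unitary on the right.

(b) Let $M(z)$ be a square polynomial matrix whose determinant is not identically zero and has $\kappa$ zeros in $|z|<1$. Then $\{y\in L^2:My\in F\}/F$ has dimension $\kappa$. If there are no zeros on the unit circle, $MF$ has codimension $\kappa$ in $F$. The Smith normal form reduces these statements to scalar factors $z-\zeta$. For such a factor, the negative modes of $y$ obey $y_{s-1}=\zeta y_s$, which has a nonzero square-summable solution exactly when $|\zeta|<1$.

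{\it The space of solutions.} Equation (\ref{rec}) says that
\begin{equation}
C=z^R(hY-Yh')
\label{C}
\end{equation}
is analytic, and hence a polynomial. The map $Y\mapsto C$ is a polynomial matrix with determinant $\rho$, which is not identically zero by coprimality. Fact (b) gives the dimension stated in Result~\ref{r2}. If the bands do not meet, $\prod(\lambda_a-\lambda'_c)$ is real and nonzero on the unit circle. Then $\rho$ has winding number $Rm(\nu-m)$, which is its number of zeros in the disk. Every solution $Y$ is rational and square integrable on the circle, so it is bounded there.

{\it From a triple to a ladder.} The operator $T$ is bounded, has a bounded inverse and commutes with $z$. By (a), $TF=UF$ for a unitary $U(z)$, unique up to a constant on the right. The matrix
\begin{equation}
z^R\,T^{-1}(h\oplus h')T=\begin{pmatrix}z^Rh&C\\0&z^Rh'\end{pmatrix}
\end{equation}
is analytic. Hence $z^R(h\oplus h')$ preserves $UF$, and $H$ has range $R$. If the polynomial $\pi$ is the denominator of $Y$, the columns of $U$ lie in the finite-dimensional space $\pi^{-1}F\ominus z\pi F$. They are therefore found by finite linear algebra.

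{\it From a ladder to a triple.} By B\'ezout's identity for $\chi$ and $\chi'$, the projector $P(z)$ on the bands of $\chi$ is rational. It is an orthogonal projector at all but finitely many points of the unit circle, so it has no poles there. Choose a polynomial $\pi$, with all zeros in $|z|<1$, such that $\pi P$ is analytic. Put
\begin{equation}
\mathcal S=F\cap\Ran P,\qquad \mathcal S'=(1-P)F .
\end{equation}
Then $\pi PF\subset\mathcal S\subset F$ and $\pi\mathcal S'\subset F\cap\ker P\subset\mathcal S'$. The last inclusion has finite codimension, so $\mathcal S'$ is closed. These inclusions show that (a) applies to $\mathcal S\subset\Ran P$ and to $\mathcal S'\subset\ker P$. We obtain a unitary $U(z)$ with $U\mathcal S=F\oplus0$ and $U\mathcal S'=0\oplus F$, unique up to $U(m)\times U(\nu-m)$ on the left.

The operator $z^RH$ preserves $\mathcal S$ and $\mathcal S'$. Therefore $UHU^\dagger=h\oplus h'$, where both blocks have range $R$. By construction,
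\begin{equation}
UF\cap(L^2\oplus0)=F\oplus0,
\label{inter}
\end{equation}
and the second components of $UF$ fill $F$. So for each constant vector $e$ there is a unique $Ye$, with only negative modes, such that $(Ye,e)\in UF$. By shift invariance, $(Yg,g)\in UF$ for every polynomial $g$.

Apply $z^R(h\oplus h')$ to $(Ye,e)$, and subtract $(Yg,g)$ with $g=z^Rh'e$. The result is $(Ce,0)\in UF$. By Eq.~(\ref{inter}), $C$ is analytic, so $Y$ solves Eq.~(\ref{rec}) and is bounded. Then $TF\subset UF$, and Eq.~(\ref{inter}) gives equality. Thus $H$ has the form (\ref{glue}).

Conversely, $TF$ meets $L^2\oplus0$ in $F\oplus0$, and its second components fill $F$. The procedure just described, applied to Eq.~(\ref{glue}), therefore returns the original triple. This proves the bijection.

{\it The closed form.} For simple zeros, the dimension count shows that the solutions are exactly $Y=\sum_iy_i/(z-a_i)$, with $y_i$ a left null vector at $a_i$. Let $B(z)=\prod_i(z-a_i)/(1-a_i^*z)$ and $\ell_i=-B'(a_i)y_i$. Then
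\begin{equation}
(B\oplus1)\,TF=\{x\in F:\ v_i^\dagger x(a_i)=0\ \text{for all}\ i\}.
\label{zeros}
\end{equation}
Let $V(z)$ be the matrix with columns $v_i/(1-a_i^*z)$. Multiplying out, with $(1-a_ia_j^*)G_{ij}=v_i^\dagger v_j$, gives the standard identity \cite{BGR}
\begin{equation}
1-\Theta(z)\Theta(w)^\dagger=(1-zw^*)\,V(z)G^{-1}V(w)^\dagger .
\end{equation}
It shows that $\Theta$ is unitary on the circle and that $F\ominus\Theta F$ is spanned by the columns of $V$. Hence $\Theta F$ is the space (\ref{zeros}), and we can take $U=(B\oplus1)^{-1}\Theta$. Since $B\oplus1$ commutes with $E_0\oplus h'$, Eq.~(\ref{closed}) follows.

\section{Entanglement bound and its optimality}
{\it Reduction to $p=1$.} Stack $p$ copies of $H$, shifted by $0,\dots,p-1$ rungs. The stack has range $R$ and $\nu$ orbitals per rung. It is invariant under a one-rung translation that permutes the copies. Its spectrum at $z$ is the Bloch spectrum of $H$ at $z^p$, and its cut has $\sum_jd_j$ modes. We may therefore assume $p=1$ and write $d=d_0$.

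Put $X=(1-\Pi_0)P\Pi_0$ and $\Gamma=\Pi_0P\Pi_0$. Since $\Gamma-\Gamma^2=X^\dagger X$, we have
\begin{equation}
d=\mathrm{rank}\,X=\mathrm{codim}_F\{x\in F:Px\in F\}.
\label{d}
\end{equation}

{\it Finite $d$ implies splitting.} The operator $X$ is the block Hankel matrix of the negative Fourier modes of $P(z)$. Kronecker's theorem \cite{Peller} states that a Hankel matrix has finite rank if and only if its generating series is rational. Together with Hermiticity, it shows that $P(z)$ is rational if $d<\infty$. The coefficients of the characteristic polynomials on $\Ran P$ and $\ker P$ are polynomials in the traces of $PH^r$ and $(1-P)H^r$, so they are rational too. By Gauss's lemma over $\mathbb C[z,z^{-1}]$, they are Laurent polynomials. The gap makes the two factors coprime. If the filled bands are flat, the factorization follows directly by polynomial division.

{\it Splitting implies the bound.} Use the triple of Result~\ref{r2}. A vector $(f+Yg,g)\in TF$ is projected by $UPU^\dagger$ to $(f+Yg,0)$. This lies in $TF$ exactly when $Yg\in F$. Equation (\ref{d}) becomes
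\begin{equation}
d=\mathrm{codim}_F\{g\in F:Yg\in F\}.
\label{dY}
\end{equation}
Put $A=z^Rh$ and $A'=z^Rh'$. By Eq.~(\ref{C}),
\begin{equation}
A^rY-YA'^r=\sum_{i=0}^{r-1}A^iCA'^{\,r-1-i}
\end{equation}
is a polynomial in $z$. Let $\varphi(t)=\det(t-A)$. The Cayley-Hamilton theorem gives $\varphi(A)=0$, so $Y\varphi(A')$ is a polynomial. The space in Eq.~(\ref{dY}) therefore contains $\varphi(A')F$. Since $\det\varphi(A')=\pm\rho$, fact (b) shows that $\varphi(A')F$ has codimension $Rm(\nu-m)$. This proves Eq.~(\ref{bound}).

{\it Optimality.} Replacing $J$ by $-J$ exchanges particles and holes, so we may assume $m\le\nu/2$. We construct invertible, reflection-symmetric matrices $J$ with $m$ negative eigenvalues. Their negative spectral subspaces will approach the span of
\begin{equation}
(|a\rangle\pm|\nu+1-a\rangle)/\sqrt2,\qquad a=1,\dots,m,
\label{rainbow}
\end{equation}
with one sign for each $a$.

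Start from a positive definite, reflection-symmetric chain of $\nu-2m$ sites, or from a dimer if $\nu=2m$. Suppose that a chain $J'$ of $r$ sites has been built, and put $g=J'^{-1}$. The entry $g_{1r}$ is nonzero, because up to sign it is the product of the hoppings divided by $\det J'$. Attach one site at each end, with hopping $\epsilon$ and on-site energy $\epsilon^2g_{11}$. The Schur complement on the two new sites is $-\epsilon^2g_{1r}\sigma_x$. Hence the new chain is invertible and has exactly one more negative eigenvalue.

As $\epsilon\to0$, each reflection sector has one eigenvalue tending to zero. The two eigenvectors tend to the even and odd combinations of the new sites. The spectral projectors of the other eigenvalues tend to those of $J'$. Induction gives Eq.~(\ref{rainbow}).

The EE of a finite chain is continuous in its projector. In the limit, pair $a$ contributes $\log2$ to each of the $\nu+1-2a$ bonds that it spans. The sum over all bonds therefore tends to
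\begin{equation}
\sum_{a=1}^m(\nu+1-2a)\log2=m(\nu-m)\log2 .
\end{equation}
In the slanted ladder, each bond of $J$ is cut $R$ times per period. So $\sum_jS_j$ approaches $Rm(\nu-m)\log2$. Since $S_j\le d_j\log2$ and the $d_j$ are integers, the first bound of Eq.~(\ref{bound}) is attained along the way.

\section{Edge modes and the size of the cage}
For $y\in F_{j+b}$, every $P_\alpha y$ is a bulk eigenstate in $F_j$. The edge space is thus orthogonal to $F_{j+b}$, which is the first claim of Result~\ref{r4}.

By Eq.~(\ref{supp}), $F_j$ contains all $\cK_{i,\alpha}$ with $i\ge j+(\alpha-1)R$. By Eq.~(\ref{Lsplit}), $\overline{\cK_{>j+b}}$ has codimension $(b+1)q$ in $F_j$. Subtracting dimensions gives
\begin{equation}
e_j\le\sum_\alpha\ \sum_{i=j}^{j+(\alpha-1)R-1}\dim\cK_{i,\alpha}.
\end{equation}
Discard the levels that do not occur, and let $\mu_\alpha\ge1$ be the number of bands at $E_\alpha$. Summing over one period,
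\begin{equation}
\sum_{j=1}^pe_j\le R\sum_\alpha(\alpha-1)\mu_\alpha\le R\,\nu(\nu-1)/2 .
\end{equation}
In a slanted ladder, every eigenvector of $J$ is nonzero at both ends. A copy of $J$ that is cut therefore contributes all its remaining sites to the edge space. The total is $R(1+\dots+(\nu-1))$, which gives equality. The same property shows that each eigenstate of a slanted ladder spans at least $(\nu-1)R+1$ rungs.

It remains to prove the last part of Result~\ref{r5}. The operator $T$ identifies $\cK_j$ with $F_j/F_{j+1}$. Under this identification, the hopping matrix $H_{-R}$ is similar to $N^{(R)}$. The only possibly nonzero entry of $(N^{(R)})^{\nu-1}$ is $\prod_\alpha N^{(R)}_{\alpha,\alpha+1}$, so the hypothesis gives $H_{-R}^{\nu-1}\ne0$. Every polynomial of degree exactly $\nu-1$ in $H$ then has range exactly $b$.

This applies to each $P_\alpha$, so the CLS of band $\alpha$ spans $b+1$ rungs. Any compact eigenstate of that band is a finite combination of translates of this CLS, and is at least as long. It also applies to $e^{-iHt}$ whenever its leading coefficient
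\begin{equation}
\sum_\alpha \frac{e^{-iE_\alpha t}}{\prod_{\beta\ne\alpha}(E_\alpha-E_\beta)}
\end{equation}
is nonzero, which is the case at all but isolated times. The cage therefore has radius exactly $b$.

\end{document}
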